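\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\Csym}{C_{\mathsf{sym}}}
\newcommand{\Cbar}{\overline{C}_{\mathsf{sym}}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\title{Feedback Capacity of the Gaussian Interference Channel to Within 0.379 Bits and a Vanishing Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the symmetric capacity of the two-user Gaussian interference channel with feedback to within 0.379 bits/s/Hz for all channel parameters. The best earlier constant was one bit. Our gap is also at most $\log(1+\INR^{-1/2})$, regardless of $\SNR$, so the characterization is \emph{asymptotically exact} as $\INR$ grows. The gap vanishes in the same way for the whole capacity region of the asymmetric channel, and the worst-case gap for the region falls from 2 bits to 1.085 bits. The results rest on a nonlinear feedback scheme, in which each transmitter sends its own quantization error, and on an outer bound obtained from the entropy power inequality.
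\end{abstract}

\begin{IEEEkeywords}
Feedback Capacity, Gaussian Interference Channel, Schalkwijk-Kailath Coding, Entropy Power Inequality
\end{IEEEkeywords}

\section{Introduction}

Feedback leaves the capacity of a memoryless point-to-point channel unchanged \cite{Shannon}. In the two-user Gaussian multiple access channel it is worth a bounded number of bits \cite{Ozarow}. Suh and Tse \cite{ST09} discovered that in the Gaussian interference channel the gain can be arbitrarily large, and they found the symmetric feedback capacity to within 1.7075 bits. They later reduced this constant to one bit and found the capacity region to within two bits \cite{ST11}. At high $\SNR$ their bounds meet when the interference is much stronger than the signal. The bounds stay half a bit apart under weak interference, and one bit apart when $\SNR=\INR$.

Can this residual gap be closed? We show that it can. Let $g_d$ and $g_c$ be the direct and cross gains. We give an explicit upper bound $\Cbar$ on the symmetric capacity $\Csym$ and prove that
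\begin{align}
\label{eq:intro}
0\le \Cbar-\Csym\le \log\Big(1+\min\big\{\INR,\;0.3,\;\INR^{-1/2}\big\}\Big)
\end{align}
for all channel parameters (Theorem \ref{thm:sym}). The gap is thus always below 0.379 bits. Moreover, as $\INR\to\infty$,
\begin{align}
\label{eq:asym}
\Csym=\frac12\log\Big(1+\frac{\SNR}{\INR}\Big)+\log\max\{|g_d+g_c|,|g_d-g_c|\}+O\big(\INR^{-1/2}\big),
\end{align}
uniformly in $\SNR$ and in the phases of the gains. For arbitrary gains we obtain the capacity region to within 1.085 bits per user, with a gap that tends to zero as both cross links become strong (Theorem \ref{thm:region}). We do not find the exact capacity at finite $\INR$. In fact we prove that, when $\re(g_dg_c^*)\ne0$, the bound $\Cbar$ is attained only on one curve of parameters (Theorem \ref{thm:exact}).

The closest earlier work, besides \cite{ST09,ST11}, is as follows. Kramer \cite{Kramer02,Kramer04} gave a linear scheme and proved that it is optimal when $\INR=\SNR-\sqrt{2\SNR}$. Its gap to capacity is unbounded in general \cite{ST09}. Truong and Yamamoto \cite{TY} generalized that scheme, attained the optimal generalized degrees-of-freedom, and showed numerical improvements over \cite{ST11}. Outer bounds based on dependence balance appear in \cite{GK,TU}. For the Gaussian \emph{broadcast} channel with feedback, a vanishing high-$\SNR$ gap for the sum rate was proved in \cite{GLSW}. To our knowledge, the constants of \cite{ST11} are the best proved so far for the interference channel. Section \ref{sec:compare} gives a quantitative comparison.

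\section{Model}

Throughout, $k\in\{1,2\}$ is a user, $j$ is the other user, and logarithms are to base 2. Receiver $k$ observes
\begin{align*}
Y_{ki}=g_{kk}X_{ki}+g_{jk}X_{ji}+Z_{ki},
\end{align*}
where the gains are complex and the $Z_{ki}$ are i.i.d.\ $\CN(0,1)$. The messages $W_1,W_2$ are independent and uniform. The input $X_{ki}$ is a function of $(W_k,Y_k^{i-1})$, and its expected power averaged over time is at most 1. The capacity region $\mathcal{C}$ is the closure of the set of achievable rate pairs, and $\Csym=\max\{R:(R,R)\in\mathcal{C}\}$. We write
\begin{align*}
s_k=|g_{kk}|^2,\qquad t_k=|g_{kj}|^2,\qquad P_k(\rho)=1+s_k+t_j+2\re(\rho\, g_{1k}g_{2k}^*).
\end{align*}
Thus $t_k$ is the $\INR$ \emph{caused by} transmitter $k$, and $P_k(\rho)$ is the power at receiver $k$ for unit-power inputs with $\E[X_1X_2^*]=\rho$. Note that $P_k(\rho)\le 2P_k(0)$ for $|\rho|\le 1$.

In the \emph{symmetric} channel, $g_{11}=g_{22}=g_d$ and $g_{12}=g_{21}=g_c\neq 0$. Any channel with $s_1=s_2$ and $t_1=t_2>0$ takes this form after phase rotations at the terminals. Negating $X_2$ and $Y_2$ changes the sign of $g_c$, so we may assume $\re(g_dg_c^*)\ge0$. For this channel we put
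\begin{align*}
s=\SNR=|g_d|^2,\qquad t=\INR=|g_c|^2,\qquad \Sigma=s+t,\qquad m=2\re(g_dg_c^*)\in[0,2\sqrt{st}\,].
\end{align*}

\section{The Gaussian Interference Channel}

\subsection{An Achievable Rate Region}

\begin{theorem}
\label{thm:inner}
Let $t_1,t_2>0$. Choose $0\le u_k\le p_k\le1$ with $p_k>0$, and $\rho\in\mathbb{C}$ with $|\rho|^2\le(1-p_1)(1-p_2)$. Then $\mathcal{C}$ contains every pair with $R_k\le(\log\min\{\Lambda_k,\Gamma_k\})^+$ for $k=1,2$, where
\begin{align}
\label{eq:inner}
\Lambda_k=1+u_k\Big(t_k+s_k\,\frac{t_kp_k}{1+t_kp_k}\Big),\qquad
\Gamma_k=\frac{P_k(\rho)}{1+t_ju_j}.
\end{align}
\end{theorem}

The idea is the following. As in Schalkwijk-Kailath coding \cite{SK}, each transmitter keeps a state that it magnifies after every block. The state may have too much power to be sent, so the transmitter quantizes it and sends only the \emph{quantization error}. The other transmitter tracks the state through feedback, accurately enough to recover the quantization index. The indices therefore become common information. They select a beamforming codeword and new codebooks for the next block. A receiver tests a candidate message by simulating its own transmitter.

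\begin{IEEEproof}
Since $\mathcal{C}$ is closed, we may assume $0<u_k<p_k$. We construct codes of power $e^\delta$ for all small $\delta>0$. This suffices, by rescaling and the continuity of (\ref{eq:inner}) in the gains. Put
\begin{align*}
c_k=t_k+\frac1{p_k},\qquad v_k=\frac{t_ku_k}{c_k},\qquad \kappa_k=\frac{v_kg_{kk}^*}{\Lambda_k},\qquad
\sigma_k^2=v_k+\frac1{c_k}=p_k\frac{1+t_ku_k}{1+t_kp_k}.
\end{align*}
Then $0<v_k<1$ and $\Lambda_k=1+(c_k+s_k)v_k$. We take $\delta$ so small that $e^{2\delta}\sigma_k^2<p_k$ for both $k$. The scheme uses $B$ blocks of length $N$. A ball of squared radius $Nr$ in $\mathbb{C}^N$ has volume $(\pi Nr)^N/N!\le(\pi e r)^N$.

\textbf{Codebooks:} For each of the $2^{NBR_k}$ messages $w$ of user $k$, draw $T_k(w)\sim\CN(0,v_kI_N)$. A \emph{history} is a finite sequence of pairs of indices. For every history $H$, draw:
\begin{itemize}
\item a pair $(C_1(H),C_2(H))$ of length-$N$ vectors whose coordinate pairs are i.i.d.\ complex Gaussian, with variances $1-p_1$, $1-p_2$ and covariance $\rho$;
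\item two quantizers $\Pi_1(H),\Pi_2(H)$, each a Poisson process on $\mathbb{C}^N\times\mathbb{R}_+$ with Lebesgue intensity, whose points $(L,\tau)$ are indexed by the positive integers.
\end{itemize}
All draws are independent. Let $\varphi_k$ be the density of $\CN(0,p_kI_N)$. Call a point $(L,\tau)$ of $\Pi_k(H)$ \emph{light} if $\tau\le(e^{\delta}/(\pi ep_k))^N$. The expected number of light points with $L$ in a given ball of squared radius $Ne^\delta\sigma_k^2$ is at most
\begin{align}
\label{eq:light}
\Big(e^{2\delta}\,\frac{1+t_ku_k}{1+t_kp_k}\Big)^N.
\end{align}

\textbf{Encoding:} Transmitter $k$ stores a history $H$, its state $T_k$, and an estimate $\hat T_j$ of the other state. Initially $H$ is empty, $T_k=T_k(W_k)$ and $\hat T_j=0$. In each block it performs the four steps below. If a test fails, it remains silent from then on.
\begin{enumerate}
\item Find the point $(L_k,\tau)$ of $\Pi_k(H)$ that minimizes $\tau/\varphi_k(T_k-L_k)$, and let $\ell_k$ be its index. Put $E_k=T_k-L_k$ and $X_k=C_k(H)+E_k$. Test that $\|E_k\|^2$ and $\|X_k\|^2$ are at most $Ne^\delta$, and send $X_k$.
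\item From the feedback compute $\tilde Y_k=Y_k-g_{1k}C_1(H)-g_{2k}C_2(H)$ and $S_j=\tilde Y_k-g_{kk}E_k$. Test that
\begin{align*}
\frac{\|S_j\|^2}{1+t_jp_j}\le\frac{\|Y_k\|^2}{P_k(\rho)}+N\delta.
\end{align*}
\item Put $\hat L_j=\hat T_j-g_{jk}^*S_j/c_j$. Test that exactly one light point of $\Pi_j(H)$ satisfies $\|L-\hat L_j\|^2\le Ne^\delta\sigma_j^2$. Take its location and index as $L_j$ and $\ell_j$.
\item Put $\hat E_j=g_{jk}^*S_j/c_j+(\hat L_j-L_j)/(1+c_jv_j)$. Append $(\ell_1,\ell_2)$ to $H$ and update
\begin{align*}
T_k\leftarrow\sqrt{\Lambda_k}\,(E_k-\kappa_k\tilde Y_k),\qquad
\hat T_j\leftarrow\sqrt{\Lambda_j}\,\big((1-\kappa_jg_{jj})\hat E_j-\kappa_jg_{kj}E_k\big).
\end{align*}
\end{enumerate}

\textbf{Decoding:} For each message $w$, receiver $k$ runs these steps with initial state $T_k(w)$, using its own received sequence as the feedback. It outputs the unique $w$ that passes every test in all $B$ blocks.

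\textbf{Error analysis:} Consider an \emph{ideal system} in which the transmitters ignore the tests and are given the correct index in Step 3. If all tests in the ideal system pass and Step 3 finds the correct indices, then the real system behaves identically. By Claim \ref{cl:true} below, this happens with probability tending to 1 as $N\to\infty$, and then the true messages pass the receivers' tests. If $R_k=0$ there is nothing more to show for user $k$. Otherwise, by Claim \ref{cl:false}, the probability that some wrong message passes is at most
\begin{align*}
B\Big[K_k\big(2^{R_k}e^{3\delta}/\min\{\Lambda_k,\Gamma_k\}\big)^B\Big]^N,\qquad K_k=e^{1+\delta}\Lambda_k^2/v_k.
\end{align*}
If $R_k<\log\min\{\Lambda_k,\Gamma_k\}$, the bracket is less than 1 for small $\delta$ and large fixed $B$. So the error probability, averaged over the codebooks, tends to zero. Step 1 enforces the power constraint for every realization of the codebooks, so a good deterministic code exists. It remains to prove the claims.

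\begin{claim}
\label{cl:poisson}
Apply Step 1 to a vector $T_k$ that is independent of $\Pi_k(H)$, and let $\xi$ be the minimum value found. Then $T_k$, $E_k$ and $\xi$ are independent, $E_k$ has density $\varphi_k$, and $\xi$ is a unit exponential. Given these three, the other points form a Poisson process whose intensity is at most Lebesgue measure.
\end{claim}
\begin{IEEEproof}
Given $T_k$, the map $(L,\tau)\mapsto(T_k-L,\tau/\varphi_k(T_k-L))$ turns $\Pi_k(H)$ into a unit-rate Poisson process on $\mathbb{R}_+$ with i.i.d.\ marks of density $\varphi_k$. Step 1 selects its first arrival. The later arrivals form the same process restricted to $(\xi,\infty)$.
\end{IEEEproof}

\begin{claim}
\label{cl:true}
In each block of the ideal system, $T_j-\hat T_j\sim\CN(0,v_jI_N)$. With probability tending to 1, all tests pass and Step 3 finds the correct index.
\end{claim}
\begin{IEEEproof}
Each block uses a new history. By Claim \ref{cl:poisson}, the vectors $E_1,E_2,(C_1,C_2),Z_1,Z_2$ of the block are independent of each other and of the past. Also $S_j=g_{jk}E_j+Z_k$. All variances below are per coordinate.

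We use induction on the block. In the first block $D=T_j-\hat T_j$ has the stated law. Suppose it does in the current block. The vector $G=E_j-g_{jk}^*S_j/c_j$ is the MMSE error in estimating $E_j$ from $S_j$. It has variance $1/c_j$ and is independent of $D$. Hence $\hat L_j-L_j=G-D$ has variance $\sigma_j^2$, and
\begin{align*}
E_j-\hat E_j=G-\frac{G-D}{1+c_jv_j}
\end{align*}
has variance $v_j/(1+c_jv_j)$. The last vector is independent of the noise $Z_j$ of this block. After Step 4,
\begin{align*}
T_j-\hat T_j=\sqrt{\Lambda_j}\,\big((1-\kappa_jg_{jj})(E_j-\hat E_j)-\kappa_jZ_j\big).
\end{align*}
Since $1-\kappa_jg_{jj}=(1+c_jv_j)/\Lambda_j$, this vector is white Gaussian with variance $[(1+c_jv_j)v_j+s_jv_j^2]/\Lambda_j=v_j$. The induction is complete.

The vectors $E_k,X_k,S_j,Y_k$ are white Gaussian with variances $p_k$, $1$, $1+t_jp_j$, $P_k(\rho)$. So the tests of Steps 1 and 2 pass by the law of large numbers. For the same reason $L_j$ lies in the ball of Step 3, and its point, which has $\tau=\xi\varphi_j(E_j)$, is light. The center $\hat L_j$ depends on $\Pi_j(H)$ only through $E_j$. By Claim \ref{cl:poisson}, the probability of a second light point in the ball is therefore bounded by (\ref{eq:light}) for user $j$, which tends to zero.
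\end{IEEEproof}

\begin{claim}
\label{cl:false}
On the output of the ideal system, a given message $w\ne W_k$ passes all tests with probability at most
$\sum_{d=1}^{B}K_k^N\Lambda_k^{-dN}\,(e^{3\delta}/\Gamma_k)^{(B-d)N}$.
\end{claim}
\begin{IEEEproof}
Mark the quantities in the simulation of $w$ with a prime. Let $d\ge1$ be the last block that the simulation begins with the true history.

\emph{Before the histories separate.} Let $d\ge2$. In blocks $1,\dots,d-1$ the simulation has the same $L_k$ and $\tilde Y_k$ as the transmitter. In each of these blocks $E_k'-E_k=T_k'-T_k$, and Step 4 multiplies this difference by $\sqrt{\Lambda_k}$. So in block $d-1$,
\begin{align*}
E_k'=E_k+\Lambda_k^{(d-2)/2}\big(T_k(w)-T_k(W_k)\big).
\end{align*}
The test $\|E_k'\|^2\le Ne^\delta$ confines $T_k(w)$ to a ball of squared radius $Ne^\delta\Lambda_k^{2-d}$, whose center is independent of $T_k(w)$. The density of $T_k(w)$ is at most $(\pi v_k)^{-N}$, so this has probability at most $K_k^N\Lambda_k^{-dN}$. For $d=1$ the same bound holds because it exceeds 1.

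\emph{After they separate.} Condition on the messages, the noise, all message codewords, and the codebooks attached to the $B$ true histories. This fixes all channel outputs and the simulation through block $d$. The codebooks attached to the other histories keep their original joint law, and each later block of the simulation uses one of them for the first time.

Consider such a block, given the earlier ones. Let $y$ be the received vector, and write $n=1+t_jp_j$ and $P=P_k(\rho)$. By Claim \ref{cl:poisson},
\begin{align*}
y-S_j'=g_{kk}(C_k'+E_k')+g_{jk}C_j'\sim\CN\big(0,(P-n)I_N\big).
\end{align*}
Therefore $\E\, e^{-\|S_j'\|^2/n}=(n/P)^Ne^{-\|y\|^2/P}$. By Markov's inequality, Step 2 passes with probability at most $(e^\delta n/P)^N$. The quantizer $\Pi_j(H')$ is independent of $S_j'$ and $\hat L_j'$. Given Steps 1 and 2, the probability of passing Step 3 is thus bounded by (\ref{eq:light}) for user $j$. The product of the two bounds is $(e^{3\delta}/\Gamma_k)^N$. There are $B-d$ such blocks, and summing over $d$ proves the claim.
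\end{IEEEproof}

This finishes the proof of Theorem \ref{thm:inner}.
\end{IEEEproof}

\textbf{Remarks on the scheme:} Several ingredients come from earlier work. Sending a quantization error in analog form is the principle of modulo-lattice modulation \cite{KZ}, which Ben-Yishai and Shayevitz \cite{BS} combined with Schalkwijk-Kailath coding for noisy feedback. Beamforming with information exchanged through feedback is due to Cover and Leung \cite{CL}. The Poisson quantizer is taken from \cite{LE,LA}. Quantized feedback signals were used for interference channels in \cite{VSA,KWD}. The feature we exploit is that one index does two jobs: it keeps the power of the state bounded, and it supplies the common information.

\subsection{An Outer Bound}

\begin{theorem}
\label{thm:outer}
The region $\mathcal{C}$ is contained in the set $\overline{\mathcal{C}}$ of pairs $(R_1,R_2)\ge0$ such that, for some $\rho\in\mathbb{C}$ and $0\le q_1,q_2\le1-|\rho|^2$,
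\begin{align}
\label{eq:outer}
R_k\le\log\big(1+(s_k+t_k)q_k\big),\qquad R_k\le\log\frac{P_k(\rho)}{1+t_jq_j},\qquad k=1,2.
\end{align}
In the symmetric channel, let $q^*$ be the unique root in $(0,1)$ of
\begin{align}
\label{eq:qstar}
(1+\Sigma q)(1+tq)=1+\Sigma+m\sqrt{1-q}.
\end{align}
Then the largest $R$ with $(R,R)\in\overline{\mathcal{C}}$ is $\Cbar:=\log(1+\Sigma q^*)$.
\end{theorem}

\begin{IEEEproof}
Take a code of length $N$ and put $\rho=\frac1N\sum_i\E[X_{1i}X_{2i}^*]$. Let $A_i=(W_2,Y_2^{i-1})$, which determines $X_{2i}$. Define
\begin{align*}
a_i=I(X_{1i};Y_{1i},Y_{2i}|A_i)=h(V_i|A_i)-\log\pi e,\qquad V_i=\sqrt{s_1+t_1}\,X_{1i}+Z_i',
\end{align*}
where $Z_i'\sim\CN(0,1)$ is independent noise. The second expression holds because the two outputs can be combined into one sufficient statistic. Define $q_1\ge0$ by $\sum_ia_i=N\log(1+(s_1+t_1)q_1)$. (If $s_1+t_1=0$, put $q_1=0$ and $\theta=0$ below.)

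Given $A_i$, we may replace $X_{1i}$ by $X_{1i}-\rho X_{2i}$, whose average power is at most $1-|\rho|^2$. The maximum entropy bound and Jensen's inequality then give $q_1\le1-|\rho|^2$. Next, with $\epsilon_N\to0$,
\begin{align}
N(R_1-\epsilon_N)&\overset{(a)}{\le} I(W_1;Y_1^N,Y_2^N|W_2)
=\sum_i I(X_{1i};Y_{1i},Y_{2i}|W_2,Y_1^{i-1},Y_2^{i-1})\label{eq:fano}\\
&\overset{(b)}{\le}\sum_i a_i=N\log\big(1+(s_1+t_1)q_1\big),\nonumber
\end{align}
where $(a)$ is Fano's inequality and $(b)$ drops $Y_1^{i-1}$ from the conditioning of the output entropy.

Put $\theta=t_1/(s_1+t_1)$. Given $A_i$, the variable $Y_{2i}-g_{22}X_{2i}$ is distributed, up to a phase, as $\sqrt\theta\,V_i+\sqrt{1-\theta}\,Z_i''$ with independent $Z_i''\sim\CN(0,1)$. Hence
\begin{align*}
N(R_2-\epsilon_N)&\le I(W_2;Y_2^N)=h(Y_2^N)-\sum_ih(Y_{2i}|A_i)\\
&\overset{(c)}{\le}N\log P_2(\rho)-\sum_i\log\big(\theta2^{a_i}+1-\theta\big)\\
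&\overset{(d)}{\le}N\log P_2(\rho)-N\log(1+t_1q_1),
\end{align*}
where $(c)$ uses the maximum entropy bound and the conditional entropy power inequality, and $(d)$ uses the convexity of $a\mapsto\log(\theta2^a+1-\theta)$. Exchanging the users defines $q_2$ and gives the other two inequalities. Passing to a limit point of $(q_1,q_2,\rho)$ proves (\ref{eq:outer}).

In the symmetric channel, the left side of (\ref{eq:qstar}) increases in $q$ and the right side does not, so $q^*$ is well defined. Suppose $(R,R)$ satisfies (\ref{eq:outer}), and write $2^R=1+\Sigma q$. Then $q\le q_1,q_2$, and
\begin{align}
\label{eq:avg}
(1+\Sigma q)(1+tq)\le\tfrac12\big(P_1(\rho)+P_2(\rho)\big)=1+\Sigma+m\re\rho\le1+\Sigma+m\sqrt{1-q}.
\end{align}
So $q\le q^*$. Equality is attained with $q_1=q_2=q^*$ and $\rho=\sqrt{1-q^*}$.
\end{IEEEproof}

This use of the entropy power inequality follows the broadcast channel converses of Bergmans \cite{Bergmans} and El Gamal \cite{ElGamal}.

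\subsection{Capacity Region to Within a Vanishing Gap}

\begin{theorem}
\label{thm:region}
Let $t=\min\{t_1,t_2\}$. If $(R_1,R_2)\in\overline{\mathcal{C}}$, then $((R_1-\Delta)^+,(R_2-\Delta)^+)\in\mathcal{C}$, where
\begin{align*}
\Delta=\begin{cases}\log(1+t^{-1/2})\le1, & t\ge1,\\ \log(3/\sqrt2)<1.085, & t<1.\end{cases}
\end{align*}
\end{theorem}

\begin{IEEEproof}
Decreasing the $q_k$ if necessary, we may assume that $M_k:=2^{R_k}=1+(s_k+t_k)q_k$. The case $t<1$ is treated in Appendix \ref{app:weak}. Let $t_1\ge t_2=t\ge1$, and let $\eta\in(0,1]$ solve $\eta(1+t\eta)=2$. By (\ref{eq:outer}),
\begin{align*}
q_1(1+s_1+t_1)(1+tq_2)\le M_1(1+tq_2)\le P_1(\rho)\le2(1+s_1+t_1).
\end{align*}
Thus $q_1(1+tq_2)\le2$, and so $\min\{q_1,q_2\}\le\eta$.

Apply Theorem \ref{thm:inner} with $u_k=q_k$, $p_k=\max\{q_k,\eta\}$ and covariance $\rho'=(1-\eta)\rho$. This choice is admissible, because one $p_k$ equals $\eta$ and the other satisfies $1-p_k\ge(1-\eta)(1-q_k)\ge(1-\eta)|\rho|^2$. We have
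\begin{align*}
\frac{t_kp_k}{1+t_kp_k}\ge\frac{t\eta}{1+t\eta}=1-\frac\eta2,\qquad
P_k(\rho')=(1-\eta)P_k(\rho)+\eta P_k(0)\ge\Big(1-\frac\eta2\Big)P_k(\rho).
\end{align*}
Therefore $\min\{\Lambda_k,\Gamma_k\}\ge M_k\,t\eta/(1+t\eta)$. Finally, $t\eta^2=2-\eta\ge1$ gives $t\eta\ge\sqrt t$.
\end{IEEEproof}

\subsection{Symmetric Capacity to Within 0.379 Bits}

For small $\INR$ we also use Kramer's linear scheme \cite{Kramer02,Kramer04}. Appendix \ref{app:kramer} derives its rate for complex gains in the following form.

\begin{lemma}
\label{lem:kramer}
Let $F(\rho)=\dfrac{1+\Sigma+m\rho}{1+t(1-\rho^2)}$. The equation $m(1-\rho^2)=\rho(1+F(\rho))$ has a root $\rho\in[0,1)$, and any such root satisfies $\Csym\ge\log F(\rho)$.
\end{lemma}

\begin{theorem}
\label{thm:sym}
Inequality (\ref{eq:intro}) holds for every symmetric channel. In particular,
\begin{align*}
\Cbar-0.379\le\Csym\le\Cbar.
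\end{align*}
\end{theorem}

\begin{IEEEproof}
Treating interference as noise achieves $\log\frac{1+\Sigma}{1+t}$, while $\Cbar\le\log(1+\Sigma)$. So the gap is at most $\log(1+t)$. For $t\ge1$, Theorem \ref{thm:region} bounds it by $\log(1+t^{-1/2})$. It remains to bound it by $\log1.3$ for all $t$.

Write $M=2^{\Csym}=1+\Sigma y$ and put
\begin{align*}
\omega=\frac1\Sigma,\qquad\mu=\frac m\Sigma,\qquad x=t(y+\omega),\qquad z=y+2\omega,\qquad q=1.3y+0.3\omega.
\end{align*}
Then $1.3M=1+\Sigma q$, so we must show that $q\ge q^*$. We may assume $q<1$, which implies $y<1$. Dividing (\ref{eq:qstar}) by $\Sigma$, we see that it suffices to prove
\begin{align}
\label{eq:goal}
1.3\,qx\ge1-q+\mu\sqrt{1-q}.
\end{align}
Each of the two schemes gives a lower bound on $x$.

\begin{claim}
\label{cl:K}
With $c=0.8(1-y)$, we have $x\ge1-y+\mu^2/z$ and $x\ge c+(c\mu+\mu^2)/z$.
\end{claim}
\begin{IEEEproof}
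Let $\rho$ be as in Lemma \ref{lem:kramer}. From $M\ge F(\rho)$ we obtain
\begin{align*}
x\ge\frac{1-y}{1-\rho^2}+\mu\,\frac{\rho}{1-\rho^2},\qquad \frac{\rho}{1-\rho^2}=\frac{m}{1+F(\rho)}\ge\frac\mu z.
\end{align*}
Now use $\frac1{1-\rho^2}\ge1$ for the first bound. For the second, use $\frac1{1-\rho^2}\ge0.8\big(1+\frac\rho{1-\rho^2}\big)$, which is equivalent to $(2\rho-1)^2\ge0$.
\end{IEEEproof}

\begin{claim}
\label{cl:N}
If $y<\frac12$, then $xy\ge1-1.5y+\mu(1-2y)$. In particular $y>0$.
\end{claim}
\begin{IEEEproof}
Take $y'\in(y,\frac12)$ and put $x'=t(y'+\omega)$. Claim \ref{cl:K} gives $x'\ge x>\frac12$. In Theorem \ref{thm:inner} choose, for both users,
\begin{align*}
p=2y',\qquad\rho=1-p,\qquad tu=\frac{y'(1+tp)}{p+\omega}.
\end{align*}
The condition $u\le p$ is equivalent to $x'\ge\frac12$, so it holds. Then $\Lambda_k=1+tu\frac{1+\Sigma p}{1+tp}=1+\Sigma y'>M$. By the definition of $M$, we must have $\Gamma_k<1+\Sigma y'$. This says that
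\begin{align*}
1-y'+\mu(1-2y')<(y'+\omega)tu=y'\,\frac{y'+\omega+px'}{p+\omega}\le y'\Big(x'+\frac12\Big),
\end{align*}
where the last step again uses $x'\ge\frac12$. Let $y'\downarrow y$.
\end{IEEEproof}

\textbf{The case $y\ge\frac12$:} Write $q=0.65+d$ with $0\le d<0.35$. Then $z=\frac{20}3q-\frac{23}3y\le\frac12+\frac{20}3d$, and hence $z/(5.2q)\le0.15+2d$. We get
\begin{align*}
1.3qx-\mu\sqrt{1-q}-(1-q)&\overset{(a)}{\ge}q(1.3-q)-(1-q)\Big(1+\frac z{5.2q}\Big)\\
&\ge0.4225-d^2-(0.35-d)(1.15+2d)\\
&=0.02+0.45d+d^2>0,
\end{align*}
where $(a)$ uses the first bound of Claim \ref{cl:K}, the inequality $1.3y\le q$, and minimization over $\mu$.

\textbf{The case $y<\frac12$:} Let $A=\sqrt{1-1.3y}-1+2y$. This function increases on $[0,\frac12]$, so $0\le A\le\sqrt{0.35}<0.592$. Also $A\le1.35y$, and therefore $A^2/y\le0.8$.

Split $1.3q=y+\beta$, where $\beta=0.69y+0.39\omega$. Apply Claim \ref{cl:N} to $yx$ and the second bound of Claim \ref{cl:K} to $\beta x$. Since $\sqrt{1-q}\le\sqrt{1-1.3y}$ and $c\ge0.4$,
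\begin{align}
1.3qx-(1-q)-\mu\sqrt{1-q}
&\ge(0.69c-0.2)y+(0.39c+0.3)\omega-\Big[A\mu-\frac\beta z(c\mu+\mu^2)\Big]\nonumber\\
&\ge y(0.352-0.552y)+0.456\,\omega-f(z/\beta),\label{eq:case2}
\end{align}
where
\begin{align*}
f(r)=\max_{\mu'\ge0}\Big[A\mu'-\frac{c\mu'+\mu'^2}{r}\Big]=\frac{((Ar-c)^+)^2}{4r}.
\end{align*}
Note that $0\le f'\le A^2/4$ and
\begin{align*}
\frac z\beta=\frac1{0.69}+\frac{0.99\,\omega}{0.69\,\beta}\le\frac1{0.69}+2.08\,\frac\omega y.
\end{align*}
It follows that $f(z/\beta)\le((A-0.69c)^+)^2/2.76+0.416\,\omega$. So (\ref{eq:case2}) is nonnegative provided that
\begin{align*}
((A-0.69c)^+)^2\le2.76\,y\,(0.352-0.552y).
\end{align*}
For $y\le0.2$ the left side is zero, because $A\le0.27<0.69c$. For $0.2\le y\le0.5$ it is at most $(0.592-0.276)^2<0.1$. The right side is concave and exceeds $0.104$ at both $y=0.2$ and $y=0.5$. This proves (\ref{eq:goal}), and $\log1.3<0.379$.
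\end{IEEEproof}

\begin{corollary}
\label{cor:asym}
The expansion (\ref{eq:asym}) holds, with an absolute constant in the error term.
\end{corollary}
\begin{IEEEproof}
Equation (\ref{eq:qstar}) reads $tq^2+(1+t\omega)q=1+\mu\sqrt{1-q}$, where $t\omega\le1$ and $\mu\le1$. Hence $q^*\le\sqrt{2/t}$, and then $t(q^*)^2=1+\mu+O(t^{-1/2})$. Therefore
\begin{align*}
1+\Sigma q^*=\Sigma(q^*+\omega)=\sqrt{\Sigma(\Sigma+m)/t}\,\big(1+O(t^{-1/2})\big).
\end{align*}
Since $\Sigma+m=\max_\pm|g_d\pm g_c|^2$, the result follows from Theorem \ref{thm:sym}.
\end{IEEEproof}

\subsection{When the Upper Bound Is Exact}

One might hope that $\Cbar$ is the capacity at every $\INR$. This is false.

\begin{theorem}
\label{thm:exact}
Suppose $\re(g_dg_c^*)\ne0$. Then $\Csym=\Cbar$ if and only if $g_c/g_d$ is real and $\INR=\SNR-\sqrt{2\SNR}$.
\end{theorem}

\begin{IEEEproof}
The ``if'' part is Kramer's capacity theorem \cite{Kramer04}. In our notation, take $\rho=\sqrt{t/s}$ and $q=1-\rho^2$. Then $sq^2=2$ and $1+\Sigma q=(3+\rho^2)/q$. Substitution shows that $q$ solves (\ref{eq:qstar}) and that $\rho$ solves the equation of Lemma \ref{lem:kramer}, with $F(\rho)=1+\Sigma q$.

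For the ``only if'' part, put $q=q^*$, $\rho=\sqrt{1-q}\in(0,1)$, $\overline M=1+\Sigma q$ and $P=1+\Sigma+m\rho=\overline M(1+tq)$. Take a sequence of reliable codes whose two rates tend to $\Cbar$. Let $Q$ be a uniform time index. Put $X_k=X_{kQ}$, $Y_k=Y_{kQ}$ and $U=(Q,Y_1^{Q-1},Y_2^{Q-1})$, and let $\nu_N$ be the conditional law of $(X_1,X_2)$ given $U$. The power constraint makes the random measures $\nu_N$ tight. Along a subsequence they converge in distribution to a random probability measure $\nu$.

\begin{claim}
\label{cl:gauss}
Almost surely, $\nu$ is the complex Gaussian law with unit variances and covariance $\rho$.
\end{claim}
\begin{IEEEproof}
Let $V_k=\sqrt\Sigma\,(X_k-\rho X_j)+Z'$ with independent $Z'\sim\CN(0,1)$. Since $m>0$, the proof of Theorem \ref{thm:outer} and (\ref{eq:avg}) force $\liminf\re\E[X_1X_2^*]\ge\rho$. Thus $\E|V_k|^2\le\overline M+o(1)$. On the other hand, (\ref{eq:fano}) gives $h(V_k|X_j,U)\ge\log(\pi e\overline M)-o(1)$.

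For an input law $\nu'$, let $D_k(\nu')$ be the relative entropy of the law of $(V_k,X_j)$ with respect to the product of $\CN(0,\overline M)$ and the law of $X_j$. The two estimates above give $\E D_k(\nu_N)\to0$. Relative entropy is weakly lower semicontinuous, so $D_1(\nu)=D_2(\nu)=0$ almost surely.

Dividing characteristic functions by that of $Z'$, we find that under $\nu$ the variable $X_k-\rho X_j$ is $\CN(0,q)$ and independent of $X_j$, for both $k$. The law of $X_1$ is then invariant under multiplying by $\rho^2$ and adding an independent $\CN(0,1-\rho^4)$ variable. As $\rho<1$, that law is $\CN(0,1)$, and the claim follows.
\end{IEEEproof}

The sum rate of each code is at least $\frac1NI(W_1,W_2;Y_1^N,Y_2^N)=I(X_1,X_2;Y_1,Y_2|U)$. Mutual information is also lower semicontinuous in the input law. So, for the Gaussian inputs of Claim \ref{cl:gauss},
\begin{align*}
\overline M^2\ge P\Var(Y_1|Y_2)\ge P\Var(Y_1|Y_2,X_2)=P\Big(1+\frac{sq}{1+tq}\Big)=\overline M^2.
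\end{align*}
The two conditional variances are therefore equal. This means $P\,\E[Y_1X_2^*]=\E[Y_1Y_2^*]\,\E[Y_2X_2^*]$, that is,
\begin{align*}
P(\rho g_d+g_c)=(m+\rho\Sigma)(g_d+\rho g_c),\qquad\text{or}\qquad g_c\overline M=g_d(mq-\rho).
\end{align*}
Hence $\gamma=g_c/g_d$ is real, and it is positive because $m>0$. Substituting $t=\gamma^2s$ and $m=2\gamma s$ gives
\begin{align}
\label{eq:rel}
\gamma+\rho=\gamma(1-\gamma^2)sq,\qquad\text{and so}\qquad\gamma<1,\quad\overline M=\frac{2\gamma+\rho(1+\gamma^2)}{\gamma(1-\gamma^2)}.
\end{align}
Equation (\ref{eq:qstar}) reads $\gamma^2q\overline M=\rho(2\gamma+\rho(1+\gamma^2))$. Together with (\ref{eq:rel}) it gives $\gamma/(1-\gamma^2)=\rho/(1-\rho^2)$, so $\rho=\gamma$. Now (\ref{eq:rel}) becomes $s(1-\gamma^2)^2=2$, which is $t=s-\sqrt{2s}$.
\end{IEEEproof}

\subsection{Comparison to Related Work \cite{ST09,ST11}}
\label{sec:compare}

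The upper bound of Suh and Tse is
\begin{align*}
C^{\mathsf{ST}}=\frac12\sup_{0\le\rho\le1}\Big[\log\Big(1+\frac{(1-\rho^2)s}{1+(1-\rho^2)t}\Big)+\log\big(1+s+t+2\rho\sqrt{st}\big)\Big].
\end{align*}
By (\ref{eq:qstar}), $2\Cbar$ is the bracket evaluated at the single point $\rho=\sqrt{1-q^*}$, with $m$ in place of $2\sqrt{st}$. Thus $\Cbar\le C^{\mathsf{ST}}$. Their best achievable rate \cite[Theorem 1]{ST11} is
\begin{align*}
R^{\mathsf{ST}}=\frac12\log\max\Big\{1+t,\;\frac{(1+s+t)^2-s/(1+t)}{1+2t}\Big\}.
\end{align*}
Corollary \ref{cor:asym} shows which side of their gap was loose. Table \ref{tab} lists the limits as $s\to\infty$ with $t=s^\alpha$.

\begin{table}[h]
\centering
\caption{High-$\SNR$ capacity and the limiting slack, in bits, of the bounds in \cite{ST11}}
\label{tab}
\begin{tabular}{l|c|c|c}
Regime & $\Csym$ up to $o(1)$ & $\Csym-R^{\mathsf{ST}}$ & $C^{\mathsf{ST}}-\Csym$\\ \hline
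$0<\alpha<1$ & $\log s-\frac12\log t$ & $1/2$ & $0$\\
$\alpha=1$, $g_c/g_d$ real & $\frac12\log s+\frac32$ & $1$ & $0$\\
$\alpha=1$, $g_c/g_d$ imaginary & $\frac12\log s+1$ & $1/2$ & $1/2$\\
$\alpha>1$ & $\frac12\log t$ & $0$ & $0$
\end{tabular}
\end{table}

The last row was already known from \cite{ST11}. The two middle rows have the same $\SNR$ and $\INR$, yet their capacities differ by half a bit. So no pair of bounds depending only on $\SNR$ and $\INR$ can have a uniform gap below $1/2$. A constant such as 0.379 requires the dependence on phase that appears in (\ref{eq:qstar}).

\section{Discussion and Conclusion}

We found the symmetric feedback capacity to within 0.379 bits and the capacity region to within 1.085 bits. Both gaps tend to zero as the cross links become strong. The reason is visible in (\ref{eq:inner}) and (\ref{eq:outer}), which have the same form. They differ only in the factor $t_kp_k/(1+t_kp_k)$ and in the admissible range of $\rho$. A transmitter can keep $p_k$ small, leaving almost all its power for beamforming, while $t_kp_k$ is large. Both differences then disappear together.

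The exact capacity at finite $\INR$ remains open. By Theorem \ref{thm:exact}, finding it will require a stronger converse than Theorem \ref{thm:outer}. That theorem does not decide whether $\Cbar$ is attained when $g_c/g_d$ is purely imaginary. We also do not claim that 0.379 and 1.085 are the best constants for our outer bound.

\appendices

\section{Kramer's Scheme for Complex Gains}
\label{app:kramer}

We prove Lemma \ref{lem:kramer}. The function $m(1-\rho^2)-\rho(1+F(\rho))$ is nonnegative at $0$ and negative at $1$, so it has a root $\rho\in[0,1)$. Write $F=F(\rho)$, $P=1+\Sigma+m\rho$ and $\kappa=(g_d^*+\rho g_c^*)/P$.

Suppose the inputs have unit power and covariance $\rho$. Then $\kappa Y_k$ is the linear MMSE estimate of $X_k$, and the error $T_k=X_k-\kappa Y_k$ has variance $1/F$. Using $\E[Y_1X_2^*]=\rho g_d+g_c$, $\E[X_1Y_2^*]=g_c^*+\rho g_d^*$ and $\E[Y_1Y_2^*]=m+\rho\Sigma$, we compute
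\begin{align*}
F\,\E[T_1T_2^*]=\frac{\rho F-m-\rho\Sigma}{P}=-\rho.
\end{align*}
The last equality is the equation defining $\rho$. So the next inputs $\sqrt F\,T_1$ and $-\sqrt F\,T_2$ again have unit power and covariance $\rho$.

To start this recursion, let the transmitters hold independent $\Theta_1,\Theta_2\sim\CN(0,1)$. At time 0, transmitter 1 sends $a\Theta_1$ and transmitter 2 is silent. At time 1 they send $\Theta_1$ and $\rho Y_{2,0}/(ag_c)+b\Theta_2$. Here $a$ is large enough that $b^2=1-\rho^2-\rho^2/(a^2t)$ is positive. These inputs have unit power and covariance $\rho$.

After $n$ steps of the recursion, receiver $k$ can estimate $X_{k,1}$ with mean square error $F^{-n}$. Thus $I(\Theta_k;Y_{k,0},\dots,Y_{k,n})\ge\log(b^2F^n)$. Append $\lceil a^2\rceil$ idle slots to meet the power constraint. Regard the whole procedure as one use of a memoryless channel with inputs $\Theta_1,\Theta_2$. Gaussian random codes for this channel, with interference treated as noise, achieve the rate $\log(b^2F^n)/(n+1+\lceil a^2\rceil)$ for each user. This tends to $\log F$.

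\section{The Capacity Region with a Weak Cross Link}
\label{app:weak}

We finish the proof of Theorem \ref{thm:region}. Recall that $M_k=1+(s_k+t_k)q_k$. If $t_1,t_2\le1$, treating interference as noise achieves $\log(1+s_k/2)\ge\log(M_k/2)$. So let $t_1\le1\le t_2$.

We use the achievable region of Suh and Tse \cite[Section IV-A]{ST11}, with no common message for user 1. It states that, for any $p(u)p(x_1|u)p(u_2,x_2|u)$ meeting the power constraints, $\mathcal{C}$ contains the pairs with
\begin{align*}
R_1&\le I(X_1;Y_1|U,U_2),\qquad R_2\le I(U,X_2;Y_2),\\
R_2&\le I(U_2;Y_1|U,X_1)+I(X_2;Y_2|U,U_2),\\
R_1+R_2&\le I(U,U_2,X_1;Y_1)+I(X_2;Y_2|U,U_2).
\end{align*}
Take $X_1=\sqrt{1-q_1}\,U+\sqrt{q_1}\,V_1$ and $X_2=\sqrt{1-1/t_2}\,U_2+V_2/\sqrt{t_2}$, with $U,U_2,V_1,V_2$ i.i.d.\ $\CN(0,1)$. Put $n=1+t_1q_1$ and $r=s_2/t_2$. The four bounds are the logarithms of
\begin{align*}
F_1=1+\frac{s_1q_1}2,\quad F_2=\frac{P_2(0)}n,\quad F_3=\frac{1+t_2}2\Big(1+\frac rn\Big),\quad F_4=\frac{P_1(0)}2\Big(1+\frac rn\Big).
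\end{align*}
All four are at least 1, and $F_4\ge\max\{F_1,F_3\}$. It therefore suffices to show that
\begin{align*}
M_1\le2F_1,\qquad M_2\le2F_2,\qquad M_2\le2F_3,\qquad M_1M_2\le\tfrac92F_4.
\end{align*}
The first holds because $t_1\le1$. The second holds because $M_2\le P_2(\rho)/n$.

For the third, suppose first that $n\le1+1/t_2$. Then $2F_3\ge1+t_2+s_2\ge M_2$. Otherwise $t_1t_2q_1>1$, and $|\rho|^2\le1-q_1$ gives
\begin{align*}
nM_2\le1+s_2+t_1+2\sqrt{s_2t_1(1-q_1)}\le1+s_2+t_1+r+t_1t_2(1-q_1)\le(1+t_2)(1+r)\le2nF_3.
\end{align*}

For the fourth, the Cauchy-Schwarz inequality gives
\begin{align*}
P_1(\rho)-M_1\le\big(\sqrt{s_1(1-q_1)}+\sqrt{t_2}\big)^2\le(2-q_1)P_1(0).
\end{align*}
Also $(2-q_1)n\le(2-q_1)(1+q_1)\le\frac94$. Using $M_1(1+t_2q_2)\le P_1(\rho)$, we conclude that
\begin{align*}
M_1M_2=M_1(1+t_2q_2)+rM_1t_2q_2\le P_1(\rho)+r\big(P_1(\rho)-M_1\big)\le\frac94P_1(0)\Big(1+\frac rn\Big)=\frac92F_4.
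\end{align*}

\begin{thebibliography}{99}

\bibitem{Shannon} C. E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol. 2, 1956.

\bibitem{Ozarow} L. H. Ozarow, ``The capacity of the white Gaussian multiple access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, 1984.

\bibitem{ST09} C. Suh and D. Tse, ``Feedback capacity of the Gaussian interference channel to within 1.7075 bits: the symmetric case,'' arXiv:0901.3580, 2009.

\bibitem{ST11} C. Suh and D. Tse, ``Feedback capacity of the Gaussian interference channel to within 2 bits,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011; arXiv:1005.3338.

\bibitem{Kramer02} G. Kramer, ``Feedback strategies for white Gaussian interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.

\bibitem{Kramer04} G. Kramer, ``Correction to `Feedback strategies for white Gaussian interference networks', and a capacity theorem for Gaussian interference channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004.

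\bibitem{TY} L. V. Truong and H. Yamamoto, ``On the capacity of symmetric $M$-user Gaussian interference channels with feedback,'' arXiv:1807.10881; see also arXiv:1501.03569.

\bibitem{GK} M. Gastpar and G. Kramer, ``On noisy feedback for interference channels,'' in \emph{Proc. Asilomar Conf. Signals, Systems, and Computers}, 2006.

\bibitem{TU} R. Tandon and S. Ulukus, ``Dependence balance based outer bounds for Gaussian networks with cooperation and feedback,'' arXiv:0812.1857.

\bibitem{GLSW} M. Gastpar, A. Lapidoth, Y. Steinberg, and M. Wigger, ``Coding schemes and asymptotic capacity of the Gaussian broadcast and interference channels with feedback,'' arXiv:1003.6082.

\bibitem{SK} J. P. M. Schalkwijk and T. Kailath, ``A coding scheme for additive noise channels with feedback---I: No bandwidth constraint,'' \emph{IEEE Trans. Inf. Theory}, vol. 12, 1966.

\bibitem{KZ} Y. Kochman and R. Zamir, ``Joint Wyner-Ziv/dirty-paper coding by modulo-lattice modulation,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.

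\bibitem{BS} A. Ben-Yishai and O. Shayevitz, ``Interactive schemes for the AWGN channel with noisy feedback,'' arXiv:1509.03085.

\bibitem{CL} T. M. Cover and C. S. K. Leung, ``An achievable rate region for the multiple-access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.

\bibitem{LE} C. T. Li and A. El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.

\bibitem{LA} C. T. Li and V. Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.

\bibitem{VSA} A. Vahid, C. Suh, and A. S. Avestimehr, ``Interference channels with rate-limited feedback,'' arXiv:1103.5426.

\bibitem{KWD} C. Karakus, I.-H. Wang, and S. Diggavi, ``Interference channel with intermittent feedback,'' arXiv:1305.3265.

\bibitem{Bergmans} P. P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol. 20, 1974.

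\bibitem{ElGamal} A. El Gamal, ``The capacity of the physically degraded Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.

\end{thebibliography}

\end{document}
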